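\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}

\begin{document}

\title[Singular loci of arrangements with a fixed lattice]{Liaison classes of the singular locus of plane arrangements with a fixed intersection lattice}
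\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terao's conjecture predicts that the intersection lattice of an arrangement decides whether its Jacobian ideal $J$ is Cohen-Macaulay. Migliore, Nagel and Schenck asked whether the lattice decides the same question for the top dimensional part $\overline J$, or for the radical $\sqrt J$. We show that it does not, and that it can leave the Hartshorne-Rao modules of these ideals completely undetermined. For each $d$ we construct one lattice whose realizations in $\PP^3$ produce, for $\overline J$ and $\sqrt J$ independently, every finite length graded module of size at most $d$. Over $\mathbb C$ these realizations are all lattice isotopic.

We then turn to the saturation of $J$. For a class of locally free arrangements with constant lattice, we identify the generators of the Hartshorne-Rao module of the Jacobian scheme with the second cohomology of a rank one local system. It follows that Terao's conjecture becomes false as soon as $J$ is replaced by its saturation.
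\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $R=k[x,y,z,w]$. An arrangement $\cA$ of planes in $\PP^3$ is defined by a product $f$ of linear forms. Its Jacobian ideal $J$, generated by the partial derivatives of $f$, begins a chain
\[
J\ \subseteq\ J^{sat}\ \subseteq\ \overline J\ \subseteq\ \sqrt J ,
\]
where $J^{sat}$ is the saturation and $\overline J$ is the intersection of the primary components of height two. The last two ideals define curves $\overline C$ and $C^{red}$. The arrangement is {\em free} when $R/J$ is Cohen-Macaulay, and Terao conjectured that this property depends only on the intersection lattice (\cite{OT} Conjecture 4.138).

The curves $\overline C$ and $C^{red}$ were studied by Migliore, Nagel and Schenck \cite{MNS}. They gave a condition on the lattice which makes both curves arithmetically Cohen-Macaulay (ACM). In general the failure of a curve $C$ to be ACM is recorded by its Hartshorne-Rao module $M(C)$. By Rao's theorem \cite{rao}, even liaison classes of curves in $\PP^3$ correspond in this way to finite length graded modules up to shift. It is shown in \cite{MNS} that every module concentrated in one degree comes from an arrangement. Two of the problems left open there are Question 1, on which even liaison classes occur, and Question 4, on whether the analogue of Terao's conjecture holds for $\overline J$ or for $\sqrt J$.

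Later Migliore and Nagel \cite{MN} found further hypotheses under which the lattice determines the graded Betti numbers of $\overline J$. Without hypotheses, Betti numbers and the Hilbert polynomial of $R/J$ can vary with the realization (\cite{MNS} Example 4.6, \cite{DP}), a phenomenon that goes back to Ziegler \cite{Z}. In the example of \cite{MNS}, however, all the curves $\overline C$ and $C^{red}$ are ACM.

Our first result says that every liaison-theoretic behavior occurs inside one lattice. Say that a graded $R$-module $M$ has {\em size at most $d$} if $M_j=0$ unless $0\le j<d$, and $\dim M_j\le d$ for all $j$. Up to shift, every finite length graded module has size at most $d$ when $d$ is large. We prove the following (Theorem \ref{main}).

\medskip

\noindent{\bf Theorem.} {\em For each $d\ge1$ there are integers $a,b$ and a family of plane arrangements $\cA_u$, parametrized by a dense open subset $U$ of an affine space, such that:
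\begin{itemize}
\item[\em (i)] all the $\cA_u$ have the same intersection lattice;
\item[\em (ii)] for any two graded modules $M,M'$ of size at most $d$ there is a $u\in U$ with
\[
M(\overline C_u)\cong M(-a)\qquad\hbox{and}\qquad M(C_u^{red})\cong M'(-b).
\]
\end{itemize}}

\medskip

\noindent The zero module is allowed, so both parts of Question 4 have a negative answer. As a by-product, the answer to Question 1 is that all classes occur. Ballico and Bolondi \cite{BB} showed that every liaison class contains specializations of ACM curves. Here the passage from one class to any other takes place among singular loci of arrangements, with no change in the combinatorics.

The ideal closest to $J$ is its saturation, which defines the Jacobian scheme. For it we obtain the following (Theorem \ref{twisted}, Corollary \ref{murphy}, Example \ref{torus}).

\medskip

\noindent{\bf Theorem.} {\em There are two locally free arrangements of $75$ planes with the same lattice such that $R/J^{sat}$ is Cohen-Macaulay for exactly one of them. More generally, let $Z$ be a closed subset of a torus $(k^*)^s$, defined over $\mathbb Q$. Then there is an irreducible family of locally free arrangements with constant lattice, mapping onto the torus, in which $R/J^{sat}$ fails to be Cohen-Macaulay exactly over $Z$.}

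\medskip

The difficulty in the first theorem is that a special module requires special planes, while the lattice must not notice this. We store the module in a large collection of lines, in such a way that any $32$ of the lines that depend on the module look general. Each incidence among our planes involves at most $32$ of these lines, so the lattice is the generic one. We then transfer the module to $\overline C$ by projecting from a point, and to $C^{red}$ by basic double linkage.

These results settle some related questions.

\begin{itemize}
\item {\em Over $\mathbb C$, does the embedded topology of $\cA$ decide whether $\overline C$ or $C^{red}$ is ACM?} No (Corollary \ref{classes}).
\item {\em Can one lattice give infinitely many even liaison classes?} Yes (Corollary \ref{classes}).
\item {\em In a family with constant lattice, can the non-ACM locus be an arbitrary closed set?} Yes, up to a smooth base change (Corollary \ref{families}).
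\end{itemize}

We do not settle Terao's conjecture itself, which remains open in characteristic zero. Tsujie \cite{T} has recently disproved it over $\mathbb F_{121}$, and a stronger conjecture on generic splitting types is disproved over $\mathbb C$ in \cite{AAS}. Some remaining problems are collected in \S\ref{open}.

\section{Tools}

A {\em curve} is an equidimensional one-dimensional subscheme of $\PP^3$ without embedded points. We write $\fm=(x,y,z,w)$, so that $M(C)=H^1_\fm(R/I_C)$. The graded $k$-dual of a module $M$ is $M^\vee$. Our reference for liaison is \cite{mig}.

\begin{notation}
For a plane $H$ we let $\ell_H$ be an equation of $H$. A {\em singular line} of $\cA$ is a line lying on at least two of its planes. For a point or line $X$, the planes of $\cA$ containing $X$ form the arrangement $\cA_X$. We call $\cA$ {\em locally free} if $\cA_p$ is free for every point $p$ lying on at least two planes.
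\end{notation}

We will use the fact that an arrangement with supersolvable lattice is free (\cite{OT} Theorem 4.58). We also need the following case of basic double linkage, a construction of Lazarsfeld and Rao.

\begin{proposition}[\cite{LR}; \cite{MNS} Proposition 2.5]\label{BDL}
Let $Y$ be a curve, let $g\in I_Y$ be a form, and let $\ell$ be a linear form not dividing $g$. If $Y$ and the complete intersection $V(\ell,g)$ have no common component, then $M(Y\cup V(\ell,g))\cong M(Y)(-1)$.
\end{proposition}

The next lemma is familiar from the study of star configurations; compare \cite{GHM}.

\begin{lemma}\label{star}
Let $f_1,\dots,f_s$, with $s\geq2$, be pairwise coprime forms of positive degree, and let $f$ be their product. Put $I=(f/f_1,\dots,f/f_s)$. The syzygies on these generators are the vectors $(f_1h_1,\dots,f_sh_s)$ with $\sum h_i=0$. The ring $R/I$ is Cohen-Macaulay of dimension two, and the generators induce an isomorphism $\bigoplus R/(f_i)\cong I/(f)$.
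\end{lemma}

\begin{proof}
We have $\sum g_if/f_i\in(f)$ if and only if $f_i$ divides $g_i$ for each $i$. This gives the isomorphism and the syzygies. The syzygies form a free module and $I$ has height two, so $R/I$ is Cohen-Macaulay.
\end{proof}

We first describe $M(\overline C)$. For an arrangement $\cA$ put
\[
Q(\cA)=\coker\Big(\mathrm{Der}_k(R)\longrightarrow\bigoplus_{H\in\cA}R/(\ell_H)\Big),\qquad \theta\mapsto(\theta(\ell_H))_H .
\]
For a singular line $X$ write $Q_X=Q(\cA_X)$. This module is extended from a finite length module over the polynomial ring in two equations of $X$. So it is either zero or Cohen-Macaulay of dimension two, with $I_X$ as its only associated prime. It is zero if $X$ lies on just two planes. If $X$ lies on exactly three planes, with relation $\sum c_H\ell_H=0$, then
\begin{equation}\label{triple}
Q_X\cong R/I_X\qquad\hbox{via}\qquad (g_H)\mapsto\textstyle\sum c_Hg_H .
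\end{equation}
Forgetting coordinates gives a map $\rho:Q(\cA)\to\bigoplus_XQ_X$, where $X$ runs over the singular lines. We set $P(\cA)=\coker\rho$. These maps are the beginning of the complex used by DiPasquale \cite{DiP}, following Brandt and Terao \cite{BT}, to study freeness.

\begin{proposition}\label{P}
Let $\cA$ consist of $n\ge2$ planes. Then $\ker\rho\cong(\overline J/J)(n-1)$ and
\[
M(\overline C)\cong H^0_\fm(P(\cA))(1-n).
\]
In particular, $\rho$ is injective if $\cA$ is free.
\end{proposition}

\begin{proof}
Let $I=(f/\ell_H: H\in\cA)$. We have $\theta(f)=\sum\theta(\ell_H)f/\ell_H$, and $f\in J$ by Euler's formula. So Lemma \ref{star} gives $Q(\cA)\cong(I/J)(n-1)$. Since $I$ is unmixed of height two and contains $J$, it contains $\overline J$.

The map $\rho$ is an isomorphism at each prime $I_X$, and its target has no other associated primes. Thus its kernel consists of the elements vanishing at all these primes, which is $(\overline J/J)(n-1)$. We obtain
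\[
0\to(I/\overline J)(n-1)\to\bigoplus_XQ_X\to P(\cA)\to0 .
\]
Both $H^0_\fm$ and $H^1_\fm$ vanish on $R/I$ and on $\bigoplus Q_X$. Hence
\[
H^1_\fm(R/\overline J)\cong H^1_\fm(I/\overline J)\cong H^0_\fm(P(\cA))(1-n).\qedhere
\]
\end{proof}

Adding a general plane through a singular line affects our two curves differently. For $\overline C$ this operation was analyzed in \cite{MN}, by means of a residual curve.

\begin{lemma}\label{add}
Let $H\notin\cA$ be a plane containing exactly one singular line $X$ of $\cA$.
\begin{itemize}
\item[(i)] $P(\cA\cup\{H\})\cong P(\cA)$.
\item[(ii)] Let $Y$ be a nonempty union of singular lines of $\cA$, not containing $X$. Let $Y'$ be the reduced union of $Y$ and the lines $H\cap H'$ for $H'\in\cA$. Then $M(Y')\cong M(Y)(-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each new singular line lies on only two planes. So the generator of $Q(\cA\cup\{H\})$ indexed by $H$ maps into the summand for $X$ alone. The quotient of that summand by this generator is the old $Q_X$.

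(ii) Let $g$ be the product of the equations of the planes of $\cA$ not containing $X$, and of one plane of $\cA$ containing $X$. Each line of $Y$ lies on two planes, of which at most one contains $X$. So $g\in I_Y$. The factors of $g$ cut distinct lines on $H$, and none of these is in $Y$. Thus $Y'=Y\cup V(\ell_H,g)$, and Proposition \ref{BDL} applies.
\end{proof}

Next we compute the module of the curve that remains when ACM pieces are removed from a star configuration.

\begin{proposition}\label{graph}
Let $\cF$ be a set of $n$ planes, no three containing a line. Partition $\cF$ into nonempty blocks indexed by the vertex set $V$ of a simple oriented graph, and let $f_v$ be the product of the equations in block $v$. For each edge $e$ from $v$ to $v'$, let $Y_e\subseteq V(f_v,f_{v'})$ be an ACM union of lines. Put
\[
N=\coker\Big(\partial:R^V\to\bigoplus_eR/I_{Y_e}\Big),\qquad(\partial g)_e=g_{v'}-g_v .
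\]
Let $\Sigma$ be the union of the lines $H\cap H'$ with $H,H'$ in different blocks. Let $W$ be the union of the lines of $\Sigma$ lying in no $Y_e$. If $W$ is nonempty, then
\[
M(W)^\vee\cong H^0_\fm(N)(n-4).
\]
\end{proposition}

\begin{proof}
The ideal of Lemma \ref{star} for the $f_v$ is unmixed and generically reduced, so it is $I_\Sigma$. Dualizing its resolution shows that the canonical module $\omega_\Sigma=\Ext^2_R(R/I_\Sigma,R(-4))$ is $E(n-4)$, where
\[
E=\Big(\bigoplus_vR/(f_v)\Big)\Big/R\cdot(1,\dots,1).
\]
The module $E$ is Cohen-Macaulay and has length one at the generic point of each line of $\Sigma$. The map $\partial$ factors through $E$. Let $K$ and $B$ be the kernel and image of $E\to\bigoplus R/I_{Y_e}$.

This last map is an isomorphism at the generic points of the $Y_e$, and its target has no other associated primes. So $K$ consists of the elements of $E$ vanishing at those points. Equivalently, it consists of the elements killed by $I_W$. Hence $K(n-4)=\Hom_R(R/I_W,\omega_\Sigma)=\omega_W$. Since $E$ and the $R/I_{Y_e}$ have depth two,
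\[
H^0_\fm(N)\cong H^1_\fm(B)\cong\ker\big(H^2_\fm(K)\to H^2_\fm(E)\big).
\]
By Serre duality, $H^2_\fm(\omega_W)\to H^2_\fm(\omega_\Sigma)$ is dual to the restriction map $R/I_\Sigma=H^0_*(\mathcal O_\Sigma)\to H^0_*(\mathcal O_W)$. The cokernel of the restriction map is $M(W)$.
\end{proof}

Our last tool transfers the module of a union of lines to a Jacobian ideal.

\begin{proposition}\label{cone}
Let $\cF$ be a set of $n$ planes, no three containing a line, and let $W$ be a nonempty union of its singular lines. Let $o$ be a point on no plane of $\cF$, and let $\cB$ be a free arrangement of planes through $o$. Assume that a singular line of $\cF$ lies on a plane of $\cB$ if and only if it is not in $W$. Then
\[
H^0_\fm(P(\cF\cup\cB))\cong M(W)^\vee(4-n).
\]
\end{proposition}

\begin{proof}
Fix a vector representing $o$, and scale so that $\ell_H(o)=1$ for $H\in\cF$. The singular lines of $\cF\cup\cB$ through $o$ are those of $\cB$, and they lie on no plane of $\cF$. A line $X$ missing $o$ lies on at most one plane of $\cB$. So it has $Q_X\ne0$ exactly when $X=H\cap H'$ is a singular line of $\cF$ outside $W$. In that case the third plane through $X$ is $V(\ell_H-\ell_{H'})$.

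Projection to the lines through $o$ gives a surjection $P(\cF\cup\cB)\to P(\cB)$. Its kernel is $\bigoplus_{X\not\ni o}Q_X$, modulo the images of those $g=(g_H)_{H\in\cF\cup\cB}$ that map to zero in $\bigoplus_{X\ni o}Q_X$.

Since $\cB$ is free, Proposition \ref{P} shows that for such a $g$ there is a derivation $\theta$ with $g_H\equiv\theta(\ell_H)$ modulo $\ell_H$ for all $H\in\cB$. The vector $(\theta(\ell_H))_{H\in\cF\cup\cB}$ maps to zero in every $Q_X$. After subtracting it we may assume that $g_H=0$ for $H\in\cB$, while the $g_H$ for $H\in\cF$ are arbitrary. By (\ref{triple}), the image of $g$ at $X=H\cap H'$ is then $g_H-g_{H'}$. So there is an exact sequence
\[
0\to N\to P(\cF\cup\cB)\to P(\cB)\to0 .
\]
Here $N$ is the module of Proposition \ref{graph} in which the blocks are single planes and the edges are the singular lines of $\cF$ outside $W$. The module $P(\cB)$ is extended from a polynomial ring in three variables, so $H^0_\fm(P(\cB))=0$. Now apply Proposition \ref{graph}.
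\end{proof}

\section{Storing a module in a union of lines}\label{store}

In this section we choose the graph and the curves $Y_e$ of Proposition \ref{graph} so as to obtain a given module. The action of $x,y,z$ will be stored in cones with one vertex, and the action of $x,y,w$ in cones with another. Presenting a module by relations that each involve one variable is a standard linearization device. We begin with the data that do not depend on the module.

\begin{notation}\label{data}
Fix $d\ge1$. Put $\nu=32+d^3+d$ and $\delta=\nu+32$. Let $a_1,\dots,a_{d^2}$ be a list containing each of $0,\dots,d-1$ exactly $d$ times. Let
\[
\mu_i=x^{32+di}\,y^{\nu+a_i-di}\qquad(1\le i\le d^2),
\]
a monomial of degree $\delta+a_i$. In $A=k[x,y,z]$ consider the ideals
\[
\fd=(x^\nu,y^\nu,z^\nu)(x,y,z)^{32}\qquad\hbox{and}\qquad\fc=\fd+(\mu_1,\dots,\mu_{d^2}).
\]
Replacing $z$ by $w$ gives ideals $\fd'\subseteq\fc'$ in $A'=k[x,y,w]$.

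Choose binary forms $u_i\in\mu_i+(x^\nu,y^\nu)(x,y)^{32+a_i}$ of degree $\delta+a_i$ that are squarefree, pairwise coprime and not divisible by $x$. General choices have these properties, by Bertini's theorem. Put $h=(z^\delta-x^\delta)(w^\delta-x^\delta)$. Then $(u_i,h)$ defines $2\delta(\delta+a_i)$ distinct lines, so it is a reduced complete intersection. Note that
\begin{equation}\label{negligible}
h\ \hbox{ and }\ u_i-\mu_i\ \hbox{ lie in }\ \fd R\cap\fd'R .
\end{equation}

Finally, fix an integer $r\ge\dim A_{\delta+d}$. Let $\Theta$ be the graph formed by three internally disjoint oriented paths from one vertex to another. The first and second paths have $r(d+1)$ edges each. To each of their edges $e$ we attach a degree $j(e)\in\{\delta,\dots,\delta+d\}$, using every degree $r$ times on each path. The third path has $d^2$ edges.
\end{notation}

Now let $M$ have size at most $d$. Choose elements $m_i\in M_{a_i}$, possibly zero, that span $M$ over $k$.

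\begin{lemma}\label{ideal}
There is a graded $A$-linear surjection $\fc\to M(-\delta)$ that kills $\fd$ and sends $\mu_i$ to $m_i$. Its kernel $\fa$ is generated in degrees $\delta,\dots,\delta+d$. For $j\ge\delta$, any set of at most $32$ points of $\PP^2$ imposes independent conditions on $\fa_j$.
\end{lemma}

\begin{proof}
Consider a monomial of degree less than $\delta+d$ that is divisible by $\mu_i$. Its $x$-exponent lies between $32+di$ and $32+di+d-1$, so it is divisible by no other $\mu_{i'}$. Its three exponents are all less than $\nu$, so it is not in $\fd$. Thus the generators $\mu_i$ of $\fc/\fd$ have no relations of degree less than $\delta+d$. As $M(-\delta)$ vanishes from degree $\delta+d$ on, the map exists.

The ideal $\fc$ is generated in degrees $\delta,\dots,\delta+d-1$, and $\fa_j=\fc_j$ for $j\ge\delta+d$. This gives the statement about generators.

Given at most $32$ points, single out one of them. Take the $\nu$-th power of a coordinate that is nonzero there. Multiply it by a form of degree $j-\nu\ge32$ vanishing at the other points but not at this one. The product lies in $\fd_j\subseteq\fa_j$ and separates the chosen point from the others.
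\end{proof}

In the same way we get an ideal $\fa'\subseteq A'$ with $\fc'/\fa'\cong M(-\delta)$. For each edge $e$ of the first path of $\Theta$, choose two general forms $F_e,G_e\in\fa_{j(e)}$. On the second path choose them in $\fa'_{j(e)}$. These linear systems have no base points, so by Bertini's theorem $F_e$ and $G_e$ meet in $j(e)^2$ distinct points of $\PP^2$. We let $Y_e\subset\PP^3$ be the cone over these points, whose ideal is $(F_e,G_e)R$. For the $i$-th edge of the third path we let $Y_e=V(u_i,h)$.

\begin{proposition}\label{encode}
Let $N=\coker\big(\partial:R^{V}\to\bigoplus_eR/I_{Y_e}\big)$ for the graph $\Theta$ and these curves. Then $H^0_\fm(N)\cong M(-\delta)$.
\end{proposition}

\begin{proof}
By the choice of $r$ and Lemma \ref{ideal}, the ideals $I_{Y_e}$ along the three paths add up to $\fa R$, $\fa'R$ and $(u_1,\dots,u_{d^2},h)$. In $N$, the inner vertices of the $i$-th path identify the generators for all its edges with a single element $g_i$. The two end vertices give the relation $g_1+g_2+g_3=0$. Using (\ref{negligible}) we find
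\[
N\cong\big(R/\fa R\oplus R/\fa'R\big)\big/\big\langle(\mu_i,\mu_i):1\le i\le d^2\big\rangle .
\]
This module maps onto $R/\fc R\oplus R/\fc'R$. The latter has no $\fm$-torsion, since $w$ is a nonzerodivisor on the first summand and $z$ is one on the second. After twisting by $\delta$, the kernel is
\[
\big((R\otimes_AM)\oplus(R\otimes_{A'}M)\big)\big/\big\langle(1\otimes m,1\otimes m):m\in M\big\rangle .
\]
Write $R\otimes_AM=(R\otimes_kM)/K$, where $K$ is generated by the elements $\ell\otimes m-1\otimes\ell m$ with $\ell\in\{x,y,z\}$. Define $K'$ in the same way with $\ell\in\{x,y,w\}$. Taking the difference of the two components identifies the displayed module with $(R\otimes_kM)/(K+K')=M$. So the kernel is $M(-\delta)$. It has finite length, and hence it equals $H^0_\fm(N)$.
\end{proof}

Taken all together, the points $V(F_e,G_e)$ remember $M$. The next lemma shows that small sets of them do not.

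\begin{lemma}\label{general}
Let $c\le32$, let $e_1,\dots,e_c$ be edges of the first two paths, with repetitions allowed, and let $\Xi\subsetneq(\PP^2)^c$ be closed. For a general choice of the pairs $(F_e,G_e)$, there is no $(p_1,\dots,p_c)\in\Xi$ such that $p_i\in V(F_{e_i},G_{e_i})$ for all $i$ and the points belonging to the same edge are distinct. The same holds when the edges are taken from two copies of $\Theta$, built from two modules.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the vector space of all choices of pairs. Fix a tuple in which the points belonging to the same edge are distinct. By Lemma \ref{ideal}, the choices for which $p_i\in V(F_{e_i},G_{e_i})$ for all $i$ form a subspace of codimension exactly $2c$. So the bad choices lie in a set of dimension at most $\dim\Xi+\dim\mathcal V-2c<\dim\mathcal V$.
\end{proof}

\section{Liaison classes for a fixed intersection lattice}

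Fix $d$ and take two copies $\Theta_1,\Theta_2$ of the data in Notation \ref{data}. We choose the forms $u_i$ for the second copy coprime to those for the first. In three steps we write down a finite list of linear forms whose coefficients are polynomials in a set of parameters. No module is involved in this list.

\medskip

\noindent{\em Step 1.} For each edge $e$ on the first path of $\Theta_1$ or $\Theta_2$, introduce $j(e)^2$ parameters $\xi\in k^3$, which we call {\em positions}. For each position introduce further parameters $\eta,\eta'\in k^3$ and list the two forms
\[
\det\big(\xi,\eta,(x,y,z)\big),\qquad\det\big(\xi,\eta',(x,y,z)\big).
\]
They vanish on the line that is the cone over $[\xi]\in\PP^2$. Do the same on the second paths, with $(x,y,w)$ in place of $(x,y,z)$. For each line of a curve $V(u_i,h)$ on a third path, list two linear combinations of its equations, with new parameters as coefficients.

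The forms listed so far come in pairs, which we call {\em twins}, and each pair belongs to an edge. Put one twin in the block of the tail of that edge, and the other in the block of its head. This gives sets $\cF_1,\cF_2$, partitioned by the vertices of $\Theta_1,\Theta_2$. Let $\cF=\cF_1\cup\cF_2$.

For general parameters, different pairs of twins cut out different lines, and the planes are general among those containing their lines. So the planes of $\cF$ are distinct and no three contain a line. For $i=1,2$, let $W_i$ be the union of the lines $H\cap H'$, where $H,H'\in\cF_i$ lie in different blocks and are not twins. It is nonempty, because $\Theta_i$ has nonadjacent vertices.

\medskip

\noindent{\em Step 2.} Introduce parameters $o,o'\in k^4$. For each pair $\ell,\ell'$ from Step 1 whose line is not in $W_1$, list
\[
\beta=\ell(o)\,\ell'-\ell'(o)\,\ell .
\]
For each pair $\beta,\beta'$ of these new forms, list
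\[
\gamma=\beta(o')\,\beta'-\beta'(o')\,\beta .
\]
Let $\cB$ be the set of planes defined by the forms $\beta$ and $\gamma$, ignoring repetitions. They all pass through $o$.

For general $o$, the planes joining $o$ to the singular lines of $\cF$ are distinct. For general $o'$, none of them contains $o'$, whereas every $\gamma$ vanishes at $o'$. So a singular line of $\cF$ lies on a plane of $\cB$ if and only if it is not in $W_1$. Every singular line of $\cB$ lies, together with the line $oo'$, on one of the planes $V(\gamma)$. So $\cB$ is supersolvable.

\medskip

\noindent{\em Step 3.} For general parameters, let $X_1,\dots,X_s$ be the singular lines of $\cF\cup\cB$ that are not in $W_2$. For each $X_i$ select two listed forms $\ell,\ell'$ cutting it out, and list $\ell+\tau_i\ell'$ with a new parameter $\tau_i$. For general $\tau_i$ this is a new plane $H_i$, and $X_i$ is the only singular line of $\cF\cup\cB\cup\{H_1,\dots,H_{i-1}\}$ that it contains.

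\medskip

Form the matrix with four columns whose rows are the coefficients of all the listed forms. Let $\mathcal S$ be the set of its minors, of all sizes, that are not identically zero, together with the polynomials $\ell(o)$ for $\ell$ in Step 1. Let $U$ be the dense open subset of the parameter space on which no member of $\mathcal S$ vanishes. For $u\in U$ put
\[
\cA_u=\cF\cup\cB\cup\{H_1,\dots,H_s\}.
\]

\begin{theorem}\label{main}
The intersection lattice of $\cA_u$ is the same for all $u\in U$. There are integers $a,b$ such that, for any graded modules $M,M'$ of size at most $d$, some $u\in U$ satisfies
\[
M(\overline C_u)\cong M(-a)\qquad\hbox{and}\qquad M(C_u^{red})\cong M'(-b).
\]
\end{theorem}

\begin{proof}
The rank of each set of listed forms is constant on $U$, so the lattice is constant. The incidence properties noted in the three steps, and the supersolvability of $\cB$, are statements about these ranks. Hence they hold at every point of $U$. Also $o$ lies on no plane of $\cF$. In the rest of the proof, $\sim$ denotes an isomorphism up to a shift that is independent of $u$, $M$ and $M'$.

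\medskip

\underline{Claim 1}: {\em For every $u\in U$ we have $M(\overline C_u)\sim M(W_1)^\vee$ and $M(C_u^{red})\sim M(W_2)$.}

\medskip

Lemma \ref{add}(i) gives $P(\cA_u)\cong P(\cF\cup\cB)$. So the first assertion follows from Propositions \ref{P} and \ref{cone}. For the second, start with $W_2$ and apply Lemma \ref{add}(ii) to $H_1,\dots,H_s$ in turn. After $i$ steps the curve consists of all singular lines of $\cF\cup\cB\cup\{H_1,\dots,H_i\}$ except $X_{i+1},\dots,X_s$. After $s$ steps it is $C_u^{red}$. This proves Claim 1.

\medskip

Now carry out the construction of \S\ref{store} with the module $M$ on $\Theta_1$, and with $(M')^\vee(1-d)$ on $\Theta_2$. The latter module also has size at most $d$.

\medskip

\underline{Claim 2}: {\em For general pairs $(F_e,G_e)$ there is a point $u\in U$ whose positions on each edge $e$ represent the $j(e)^2$ points of $V(F_e,G_e)\subset\PP^2$.}

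\medskip

A form from Step 1 involves at most one position. A form $\beta$ involves at most two, a form $\gamma$ at most four, and a form from Step 3 at most eight. So each $\Phi\in\mathcal S$ involves some number $c\le32$ of positions.

Let $\Xi_\Phi\subseteq(\PP^2)^c$ be the set of tuples at which $\Phi$ vanishes for all representing vectors and all values of the remaining parameters. Regard $\Phi$ as a polynomial in those remaining parameters. Then $\Xi_\Phi$ is cut out by the multihomogeneous components of its coefficients. Since $\Phi\neq0$, it is a proper closed subset.

Apply Lemma \ref{general} to these finitely many subsets. On each edge, match the positions with the points of $V(F_e,G_e)$ in any order. Then every $\Phi\in\mathcal S$ is a nonzero polynomial in the scalings of the positions and the remaining parameters. A point at which none of these polynomials vanishes is the required $u$. This proves Claim 2.

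\medskip

For this $u$, the twins on an edge $e$ cut out exactly the lines of $Y_e$. So $W_i$ is the curve $W$ of Proposition \ref{graph} for $\cF_i$ and $\Theta_i$. By that proposition and Proposition \ref{encode},
\[
M(W_1)^\vee\sim M\qquad\hbox{and}\qquad M(W_2)^\vee\sim(M')^\vee .
\]
Claim 1 now completes the proof.
\end{proof}

\begin{corollary}\label{classes}
Given finitely many pairs $(\mathcal L_i,\mathcal L_i')$ of even liaison classes of curves in $\PP^3$, there are arrangements $\cA_i$ with one intersection lattice such that $\overline C_i\in\mathcal L_i$ and $C_i^{red}\in\mathcal L_i'$. In particular:
\begin{itemize}
\item[(i)] One lattice admits all four combinations of $R/\overline J$ and $R/\sqrt J$ being, or not being, Cohen-Macaulay.
\item[(ii)] If $k=\mathbb C$, the $\cA_i$ can be chosen lattice isotopic. They then have diffeomorphic complements and the same embedded topological type.
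\end{itemize}
Moreover, there is a lattice for which both curves run through infinitely many even liaison classes.
\end{corollary}

\begin{proof}
By Rao's theorem, the first statement follows from Theorem \ref{main} with $d$ large. For (i) use the modules $0$ and $k$. For (ii), any two points of $U$ are joined by a smooth path in $U$. Such a path is a lattice isotopy, and the topological conclusion is Randell's theorem \cite{Ra}. For the last statement take $d=2$ and the pairwise non-isomorphic modules $R/(I_p+\fm^2)$, where $p\in\PP^3$.
\end{proof}

The construction also works in families, which need not be flat.

\begin{corollary}\label{families}
Let $T$ be an affine variety, and let $\mathcal M,\mathcal M'$ be graded $R\otimes k[T]$-modules that are finitely generated over $k[T]$. There are a smooth surjection $T'\to T$ and a family of arrangements over $T'$ with constant lattice such that, up to fixed shifts,
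\[
M(\overline C)\cong\mathcal M_t\qquad\hbox{and}\qquad M(C^{red})\cong(\mathcal M'_t)^\vee
\]
at every point over $t\in T$. In particular, the loci where $\overline C$ and $C^{red}$ fail to be ACM can be the preimages of any two closed subsets of $T$.
\end{corollary}

\begin{proof}
After shifting, choose $d$ so that both modules live in degrees $0,\dots,d-1$ and each component has $d$ generators over $k[T]$. The surjections of Lemma \ref{ideal} are then defined over $k[T]$. Take $r$ so large that each component of their kernels, in degrees $\delta,\dots,\delta+d$, has $r$ generators. By right exactness, these specialize to spanning sets of the corresponding $\fa_j$ and $\fa'_j$ at every $t$.

Let the $F_e$ and $G_e$ be linear combinations of these generators with variable scalar coefficients. In the product of $T$ with the space of coefficients, consider the open set where every pair meets transversally in $\PP^2$ and, for each path and degree, the $r\times r$ coefficient matrix of the $F_e$ is invertible. Choosing an ordering of the intersection points, representing vectors for them, and the remaining parameters gives a scheme that is smooth over this open set. It maps to our parameter space; let $T'$ be the preimage of $U$.

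Then $T'\to T$ is smooth, and it is surjective by Claim 2. The modules are computed as in Theorem \ref{main}. For the last statement, use modules of the form $k[T]/I(Z)$ placed in degree zero.
\end{proof}

\section{Twisted graphic arrangements and the saturation}

We now consider arrangements for which no embedded points need to be removed. They are linear sections of gain graphic arrangements, in the sense of Zaslavsky \cite{Za}.

Let $\Delta$ be a finite connected simplicial complex of dimension two, with ordered vertices and $n$ edges. We assume that $\Delta$ is {\em flag-no-square}. This means that every set of pairwise adjacent vertices is a face, and that every $4$-cycle has a chord. In particular, no four vertices are pairwise adjacent.

A {\em cocycle} $g$ assigns to adjacent vertices elements $g_{ij}=g_{ji}^{-1}\in k^*$, with $g_{ij}g_{jl}=g_{il}$ on each triangle. It defines a rank one local system $k_g$. The group $H^2(\Delta,k_g)$ is the cokernel of the map sending a function $\phi$ on edges to the function
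\begin{equation}\label{cobound}
(i<j<l)\ \longmapsto\ \phi_{ij}+g_{ij}\phi_{jl}-\phi_{il}
\end{equation}
on triangles. Choose a linear form $L_i\in R$ for each vertex. Let $\cA(g,L)$ be the arrangement defined by the forms
\[
\ell_{ij}=L_i-g_{ij}L_j\qquad(i<j\hbox{ adjacent}).
\]
We call $(g,L)$ {\em admissible} if the forms belonging to any forest with at most four edges are linearly independent.

\begin{theorem}\label{twisted}
For each cocycle $g$, the pair $(g,L)$ is admissible for general $L$. All admissible pairs give locally free arrangements with the same lattice, and $J^{sat}=\overline J$ for each of them. The module $M(\overline C)$ is generated in degree $n-1$, and
\[
M(\overline C)_{n-1}\cong H^2(\Delta,k_g).
\]
Thus $R/J^{sat}$ is Cohen-Macaulay if and only if $H^2(\Delta,k_g)=0$.
\end{theorem}

\begin{proof}
Along a forest the $\ell_{ij}$ can be prescribed arbitrarily by a suitable choice of $L$. This gives the first statement.

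A cycle of length three or four bounds one or two triangles. So the product of $g$ around it is $1$, and its forms are dependent. For an admissible pair, then, a set of at most four forms is independent exactly when its edges form a forest. This determines the lattice.

It follows that the singular lines on more than two planes are the triple lines $X_\sigma$ given by the triangles $\sigma$. It also follows that the planes through a point $p$ correspond to a flat of rank at most three in the graphic matroid. Each connected component of such a flat is an induced subgraph on at most four vertices, and so it is chordal. By Stanley's theorem \cite{St}, $\cA_p$ is supersolvable, and hence free. At $p$, the ideal $J$ agrees with the Jacobian ideal of $\cA_p$, since the two equations differ by a unit and each lies in its own Jacobian ideal. So the Jacobian scheme has no embedded points, and $J^{sat}=\overline J$.

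On a triangle $i<j<l$ we have $\ell_{ij}+g_{ij}\ell_{jl}-\ell_{il}=0$. By (\ref{triple}), the module $P=P(\cA(g,L))$ is the cokernel of the map $R^n\to\bigoplus_\sigma R/I_{X_\sigma}$ given by (\ref{cobound}). Thus $P$ is generated by $P_0=H^2(\Delta,k_g)$.

Since no four vertices are pairwise adjacent, a flat of rank at most three contains at most two triangles. So at most two lines $X_\sigma$ pass through any point. If there are two, each of the triangles has an edge that is not in the other. The map is therefore surjective at every point of $\PP^3$, and $P$ has finite length. Proposition \ref{P} gives $M(\overline C)\cong P(1-n)$.
\end{proof}

The non-Cohen-Macaulay locus is thus a cohomology jump locus. It is well known that such loci can be prescribed by means of Fox calculus; compare \cite{SYZ}.

\begin{corollary}\label{murphy}
Let $Z\subseteq(k^*)^s$ be a closed subset defined over $\mathbb Q$. There are an irreducible variety $U$, a smooth surjection $U\to(k^*)^s$, and a family of locally free arrangements over $U$ with constant lattice, such that $R/J^{sat}$ fails to be Cohen-Macaulay exactly over $Z$.
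\end{corollary}

\begin{proof}
Let $Z$ be defined by Laurent polynomials $\psi_j=\sum_\alpha c_{j\alpha}t^\alpha$ with integer coefficients. Consider the presentation complex with generators $a_1,\dots,a_s$, one further generator $b_j$ for each $\psi_j$, and the single relator
\[
\prod_j\prod_\alpha a^\alpha\,b_j^{\,c_{j\alpha}}\,(a^\alpha)^{-1},\qquad a^\alpha=a_1^{\alpha_1}\cdots a_s^{\alpha_s}.
\]
Each $t\in(k^*)^s$ gives a character $a_i\mapsto t_i$, $b_j\mapsto1$. At this character the Fox derivative of the relator is $0$ with respect to $a_i$, and $\psi_j(t)$ with respect to $b_j$. So the second cohomology of the local system is nonzero exactly when $t\in Z$.

Triangulate this complex. By a result of Dranishnikov \cite{Dr}, every two-dimensional simplicial complex has a flag-no-square subdivision; let $\Delta$ be one. Using a spanning tree, represent the local systems by cocycles $g(t)$ whose values are Laurent monomials in $t$. Let $U$ be the open set of pairs $(t,L)$ with $(g(t),L)$ admissible, and apply Theorem \ref{twisted}.
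\end{proof}

\section{Examples}

\begin{example}\label{torus}
Triangulate the two-dimensional torus with vertex set $(\mathbb Z/5)^2$, joining two vertices when they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. There are $75$ edges and $50$ triangles. Every cycle of length at most four lifts to the triangular tiling of the plane, so the complex is flag-no-square.

Put $g=t$ on the edges along which the first coordinate passes from $4$ to $0$, and $g=1$ on the other edges. Then $H^2(\Delta,k_g)$ is $k$ for $t=1$, and zero for $t\ne1$. We obtain locally free arrangements of $75$ planes, all with the same lattice, whose Jacobian scheme is ACM exactly when $t\ne1$. The exceptional members are linear sections of an ordinary graphic arrangement.

None of these arrangements is free. Indeed, in degree zero $\rho$ maps a space of dimension $71$ to one of dimension $50$, so $J\ne J^{sat}$ by Proposition \ref{P}.
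\end{example}

\begin{example}
Our tools recover two computer calculations from \cite{MNS} (Example 4.3 and the proof of Theorem 6.2). Let $\cF$ be defined by $xyzw$, and let $W=V(x,z)\cup V(y,w)$, so that $M(W)=k$. Adding the planes defined by
\[
x+y,\quad y+z,\quad z+w,\quad w+x
\]
is a sequence of four applications of Lemma \ref{add}. For the resulting eight planes, $\overline C$ is therefore ACM and $M(C^{red})\cong k(-4)$.

The four new planes pass through $o=[1:-1:1:-1]$. Together with $V(x+y+z+w)$ they form a supersolvable arrangement $\cB$. For the resulting nine planes, Propositions \ref{P} and \ref{cone} give $M(\overline C)\cong k(-8)$.
\end{example}

\section{Open questions}\label{open}

\begin{enumerate}
\item Does Theorem \ref{main} hold for $\overline C$ within the class of locally free arrangements? The modules in Theorem \ref{twisted} are all generated in one degree.

\item A free arrangement can have a radical that is not Cohen-Macaulay (\cite{MNS} Example 4.5). Which even liaison classes contain $C^{red}$ for a free arrangement? Can this class vary among free arrangements with one lattice?

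\item The arrangements of Theorem \ref{main} are very large. For each of $J^{sat}$, $\overline J$ and $\sqrt J$, what is the least number of planes for which the lattice fails to determine Cohen-Macaulayness?

\item In $\PP^n$ with $n\ge4$, an even liaison class of codimension two is no longer described by a single module. Can any two locally Cohen-Macaulay classes be realized with one lattice?
\end{enumerate}

\end{document}
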